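\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\K}{\mathcal K}\newcommand{\B}{\mathcal B}
\newcommand{\teta}{\tilde\eta}\newcommand{\vr}{\varrho}
\newcommand{\nn}[1]{[\![#1]\!]}\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1.}\ }
\DeclareMathOperator{\Lip}{Lip}\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}\newtheorem{proposition}{Proposition}

\title{Transfer Operators for Coupled Analytic Maps\\ up to the Mean-Field Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study infinite lattices of analytic expanding circle maps in which the interaction of any two sites is small but the total coupling acting on a site is not. If the mean-field dynamics loses memory exponentially fast, then the transfer operator of the infinite system has a spectral gap, at nearly the mean-field rate, on a Banach space of functionals with analytic marginals. There is exactly one invariant probability measure of bounded variation, and its correlations decay exponentially. The mean-field condition is also necessary for uniform bounds. For an explicit family we find the exact critical coupling in the limit of long range or high dimension.
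\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

L.A. Bunimovich and Ya.G. Sinai \cite{BS} constructed a mixing invariant measure for weakly coupled chains of expanding maps. J. Bricmont and A. Kupiainen \cite{BK1,BK2} treated $\Z^d$ by cluster expansions. Transfer operators for the infinite system were studied in \cite{KK} and \cite{BDIJK}.

T. Fischer and H.H. Rugh \cite{FR} proved a spectral gap on a Banach space of analytic marginals. Their couplings are small, and the part of range $k$ decays like $\exp(-ck^d)$ with $c$ large. H.H. Rugh \cite{R} replaced this decay by a summability condition. For piecewise expanding maps, G. Keller and C. Liverani \cite{KL} proved exponential mixing and uniqueness among measures of bounded variation.

All these theorems require the \emph{total} coupling felt by a site to be small. Some restriction is needed, since a strongly coupled lattice can have several phases \cite{GM,BaK}. The mixing results for strongly coupled lattices that we know of concern special mechanisms, such as rare collisions \cite{KL2} or a Toom-type rule \cite{dM}.

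More is known about the mean-field limit, which is governed by a nonlinear `self-consistent' transfer operator. W. Bahsoun and C. Liverani \cite{BL} study its bifurcations, and R. Castorrini, S. Galatolo and M. Tanzi \cite{CGT} the stability of its fixed points at strong coupling. For weak coupling, S. Ekstroem, M. Tanzi and G. Tenaglia \cite{ETT} prove that it approximates large finite systems uniformly in time. An approximation does not give a spectral gap, however. On an infinite lattice, large deviations from the mean field occur somewhere at every time.

\medskip
Here we replace smallness of the total coupling by stability of the mean-field dynamics (Section \ref{smain}). Only the individual interactions must be small. This holds for weak coupling, but also at fixed coupling strength when the range or the dimension is large. In that regime our condition is necessary as well as sufficient, and it identifies the mixing rate.

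We use no cluster expansion. A noisy observation of all sites splits a density into nearly independent pieces (Section \ref{sfin}). A perturbation of a piece is described by a vector field. After $n$ steps we remove a divergence-free part of this field and observe again. What remains is, with high probability, the mean-field response (Sections \ref{smf} and \ref{sstep}). A high moment of the field then contracts, and this defines the Banach space (Section \ref{sinf}).

Splitting a measure by Gaussian observations is an idea of R. Eldan \cite{E} and of R. Bauerschmidt and T. Bodineau \cite{BB}. It is used in \cite{BBD} to treat equilibrium mean-field systems beyond weak interaction. Our pieces are a version of standard pairs \cite{D}, and we transport vector fields as in linear response theory \cite{Ru}. We also use Dobrushin's comparison argument \cite{Do,Fo} and Sznitman's coupling \cite{Sz}, and we prove the versions we need.

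\section{General Setting}\label{sset}

Let $I$ be a countable set, for example $\Z^d$. Let $\T=\R/\Z$, $M=\T^I$, and let $\mu$ be Lebesgue measure on $M$. Put $A_\vr=\{z\in\mathbb C:|\Im z|<\vr\}$. We write $\|\cdot\|_\vr$ for the supremum over $A_\vr$ or over a power of it. For a family of functions it includes the supremum over the index.

The map $S:M\to M$ is given by lifts $S_p:A_{2r}^I\to\mathbb C$, where $0<r\le1$. They are continuous in the product topology, holomorphic in each variable and real on $\R^I$. They satisfy $S_p(x+e_q)=S_p(x)+k_p\delta_{pq}$ with integers $k_p$. Set
\[
W_{pq}=\|\partial_qS_p\|_{2r},\qquad H_{pq}=\sum_{i\in I}\|\partial_p\partial_qS_i\|_{2r}.
\]
We assume:

\medskip\noindent{\bf I} (expansion) There are $\lambda>1$ and $w_0\ge0$ such that, for all $p$,
\[
\Re\partial_pS_p\ge\lambda+w_0,\qquad \sum_{q\ne p}W_{pq}\le w_0,\qquad\sum_{q\neq p}W_{qp}\le w_0 .
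\]
{\bf II} (small individual interactions) The row and column sums of $W$ and $H$ are at most $w$. Their off-diagonal entries are at most $\gamma\le1$.

\medskip
We call $r,\lambda,w_0,w$ the \emph{structural constants}. The total coupling $w_0$ may be large.

For a family $\rho=(\rho_p)$ of probability measures on $\T$ define the \emph{mean-field operator} $\Psi$ by
\[
F_{p,\rho}(z)=\int S_p(z,x_{\ne p})\prod_{q\neq p}d\rho_q(x_q),\qquad(\Psi\rho)_p=(F_{p,\rho})_*\rho_p .
\]
Let $\K(a,\vr)$ be the convex set of probability densities on $\T$ that are holomorphic on $A_\vr$ and satisfy
\[
|\rho(x+z)|\le e^{a|z|}\rho(x)\qquad(x\in\R,\ z\in\mathbb C,\ |z|<\vr).
\]
Put $\K=\K(a_0,r)$ with $a_0=2w\lambda/(\lambda-1)$. By (\ref{cone}) below, $\K^I$ is invariant under $\Psi$ and absorbs every $\K(a,\vr)^I$ in finitely many steps. With $W_1$ the Kantorovich distance, let
\[
D_n=\sup\bigl\{W_1\bigl((\Psi^n\rho)_p,(\Psi^n\rho')_p\bigr):\ p\in I,\ \rho,\rho'\in\K^I\bigr\}.
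\]
Our last assumption involves constants $K\geq 1$, $\eta\in(0,1)$ and a finite time $N$.

\medskip\noindent{\bf III} (mean-field stability) $D_n\le K\eta^n$ for $0\le n\le N$.

\section{Main Results}\label{smain}

Let $\mathcal O$ be the space of continuous real functions on $M$ with continuous partial derivatives and
$|\phi|_1=\sum_p\|\partial_p\phi\|_\infty<\infty$.
We have $|\phi\circ S|_1\le w|\phi|_1$. The transfer operator acts on linear functionals on $\mathcal O$ by $(\mathcal L\ell)(\phi)=\ell(\phi\circ S)$.

As in \cite{FR}, $\mathcal H_\vartheta$ is the space of consistent families of marginal densities $(\ell_\Lambda)$, $\Lambda\subset I$ finite, that are holomorphic on polystrips of a fixed width, with norm $\sup_\Lambda\vartheta^{|\Lambda|}\sup|\ell_\Lambda|$. The variation $\var(\sigma)$ of a measure $\sigma$ is the supremum of $|\sigma(\partial_p\phi)|$ over $p\in I$ and $C^1$ functions $\phi$ of finitely many variables with $|\phi|\le1$.

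\begin{theorem}\label{t1}
Fix the structural constants, $K$, and $\eta<\teta<1$. There are constants $\gamma>0$, $N,N_0,C<\infty$ and $\eta_*<1$, depending only on these data, and a Banach space $\B$ of functionals on $\mathcal O$, such that every $S$ satisfying {\bf I}--{\bf III} has the following properties.
\begin{enumerate}
\item $\B$ contains $\mu$ and embeds continuously in a space $\mathcal H_\vartheta$.
\item There is an invariant probability measure $\nu\in\B$. For $n\ge N_0$ the operator $\mathcal L^n$ is bounded on $\B$, and
\[
\|\mathcal L^n\ell-\ell(1)\nu\|_\B\le2\teta^{\,n}\|\ell\|_\B .
\]
\item For $\sigma=\bigotimes_p\rho_p$ with $\rho\in\K^I$, all $\phi\in\mathcal O$ and all $n\ge0$,
\begin{equation}\label{mix}
|\sigma(\phi\circ S^n)-\nu(\phi)|\le C\teta^{\,n}|\phi|_1 .
\end{equation}
\item For every probability measure $\sigma$ of finite variation,
\[
|\sigma(\phi\circ S^n)-\nu(\phi)|\le C(1+\var(\sigma))\,\eta_*^n|\phi|_1 .
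\]
The measure $\nu$ is the only invariant probability measure of finite variation.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t2}
In the situation of Theorem \ref{t1}, let $\phi\in\mathcal O$. Let $f\in\mathcal O$ depend on a finite set $\Lambda_1$ of sites and extend to a bounded holomorphic function on $A_r^{\Lambda_1}$.
\begin{enumerate}
\item $|\Cov_\nu(f,\phi\circ S^n)|\le C\teta^{\,n}\|f\|_r|\phi|_1$.
\item Suppose $I$ has a metric with $\sum_qW_{pq}e^{\dist(p,q)/R}\le w_1$ for all $p$, and $\phi$ depends only on the sites in $\Lambda_2$. Then
\[
|\Cov_\nu(f,\phi\circ S^n)|\le C'(\|f\|_r+|f|_1)\,|\phi|_1\,e^{-c\,(n+\dist(\Lambda_1,\Lambda_2)/R)},
\]
where $c,C'>0$ depend only on $w_1$ and the data of Theorem \ref{t1}.
\item For $\mu$-almost every $x$, the measures $\frac1n\sum_{t<n}\delta_{S^tx}$ converge weakly to $\nu$.
\end{enumerate}
\end{theorem}

Condition {\bf III} cannot be weakened, and the rate cannot be improved:

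\begin{theorem}\label{t3}
Fix the structural constants, $K$, and $\eta<\eta_1<1$. There are $\gamma>0$ and $C<\infty$ with the following property. If $S$ satisfies {\bf I} and {\bf II}, and (\ref{mix}) holds for some measure $\nu$ with $K\eta^n$ in place of $C\teta^{\,n}$, then $D_n\le C\eta_1^n$ for all $n$.
\end{theorem}

We can locate the threshold exactly in an example. Let $h(y)=y+\frac1{4\pi}\sin2\pi y$, and let $J$ be a probability distribution on $\Z^d\setminus\{0\}$. For $j\in\{1,2\}$ and $|\epsilon|\le7$ put
\begin{equation}\label{ex}
S_p(x)=h^{-1}(24x_p)+\frac{\epsilon}{2\pi}\sum_qJ_{p-q}\sin(2\pi jx_q).
\end{equation}
Take a sequence of such systems with fixed $j,\epsilon$ and with $\max_qJ_q\to0$. For instance, $J$ may be uniform on balls of growing radius, or on the nearest neighbours with $d\to\infty$. We say the sequence \emph{mixes uniformly at rate} $\teta<1$ if (\ref{mix}) holds, with a single $C$, for all but finitely many of its members.

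\begin{theorem}\label{t4}
\begin{enumerate}
\item For $j=1$ the sequence mixes uniformly at some rate if and only if $|\epsilon|<4$. If $\frac5{12}\le|\epsilon|<4$, the infimum of the rates is $|\epsilon|/4$.
\item For $j=2$ and every $|\epsilon|\le7$ it mixes uniformly at every rate above $\frac5{48}$.
\end{enumerate}
Whenever it mixes uniformly, Theorems \ref{t1} and \ref{t2} apply to all but finitely many members.
\end{theorem}

\noindent{\bf Remarks:} 1) The coupling with $j=2$, $\epsilon=7$ is larger on every strip than the one with $j=1$, $\epsilon=4$. The first mixes uniformly and the second does not. So no criterion based on the size of the coupling can replace {\bf III}.

2) Weak coupling is a special case. Let $S_p=f_p(x_p+\epsilon\sum_kg_{p,k})$ as in \cite{FR}, with the $f_p$ uniformly analytic and expanding, and $g_{p,k}$ of range $k$ and bounded by $c_k$ on a polystrip. If $\sum_kk^{2d}c_k<\infty$, Cauchy estimates give {\bf I} and {\bf II} with $\gamma=O(\epsilon)$. At each fixed time $D_n$ is within $O(\epsilon)$ of its uncoupled value, so {\bf III} holds for small $\epsilon$. Thus the couplings of \cite{FR} are covered, with any $c>0$.

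3) There are limits to what we prove. The gap holds on a subspace of $\mathcal H_\vartheta$. We do not claim to cover every weak coupling admitted in \cite{R}. We give no numerical value for $\gamma$. Above the threshold we show that uniform mixing fails, not that several phases exist.

\section{Finite-dimensional Systems}\label{sfin}

From now on $C$ denotes constants that depend only on the structural constants, $K$ and the chosen rates. Constants $C_n$ may also depend on $n$. Neither depends on $\gamma$, $I$ or $\Lambda$. We write $\Lip_p$ for the Lipschitz constant in the variable $x_p$.

For finite $\Lambda\subset I$, let $S_\Lambda$ be the map of $\R^\Lambda$ obtained by setting $x_q=0$ outside $\Lambda$. We work on $\R^\Lambda$ and regard functions on $\T^\Lambda$ as periodic functions. Cauchy's estimate on complex lines gives
\begin{equation}\label{cauchy}
\textstyle\sum_q|\partial_qG(x)|\le r^{-1}\|G\|_{2r}\qquad(x\in A_r^\Lambda).
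\end{equation}

For a non-negative matrix $B$, let $\|B\|$ be the supremum of its row and column sums, and $\off(B)$ the supremum of its off-diagonal entries. Put $|B|_\gamma=\|B\|+\off(B)/\gamma$. This norm is submultiplicative, because
\begin{equation}\label{off}
\off(BB')\le\|B\|\off(B')+\off(B)\|B'\|.
\end{equation}
For a family $s=(s_p)_{p\in\Lambda}$ of holomorphic functions on $A_\vr^\Lambda$, let $Q(s)_{pq}$ be the least constant such that
\[
|s_p(x)-s_p(x')|\le Q(s)_{pq}\min(1,|x_q-x_q'|)
\]
whenever $x$ and $x'$ differ only at $q$. Put $\nn s_\vr=\|s\|_\vr+|Q(s)|_\gamma$.

\begin{proposition}\label{p1}
The inverse $\Phi$ of $S_\Lambda$ extends holomorphically to $A_r^\Lambda$ and divides $\max_p|\Im x_p|$ by at least $\lambda$. Entrywise $|D\Phi|\le\Gamma$, where $\Gamma$ is a constant matrix with $\|\Gamma\|\le1/\lambda$ and $\off(\Gamma)\le\gamma$. There is a constant $b$, depending only on the structural constants, such that for positive densities $\omega$ on $\R^\Lambda$ and $\lambda^n\vr\ge r$, $n\geq1$,
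\[
\nn{\nabla\log (S_\Lambda^n)_*\omega}_r\le b/2+Cn^2\lambda^{-n}\nn{\nabla\log\omega}_\vr .
\]
\end{proposition}

Fix $\delta>0$ with $2\delta\le r$, $20b\delta\le1$ and $2C_0b\delta^2\le1$, where $C_0$ is the absolute constant of Proposition \ref{p2}. Let
\[
\kappa(t)=\frac1{2\delta\cosh(\pi t/2\delta)} .
\]
This is a probability density, and $|\kappa'/\kappa|\le\pi/2\delta$ on $A_{\delta/2}$.

\medskip\noindent{\bf Definition} A probability density $\omega$ on $\R^\Lambda$ is \emph{regular} if $\nn{\nabla\log\omega}_r\le b$. It is \emph{pure} if it is proportional to $e^{U(x)}\prod_p\kappa(x_p-y_p)$, with $y\in\R^\Lambda$ and $U$ real on $\R^\Lambda$, $\nn{\nabla U}_r\le b$.

\medskip
Let $x$ have a regular density $\omega$. Put $y_p=x_p+t_p$ and $\zeta_p=y_p\pm i\delta$, where the $t_p$ have density $\kappa$, the signs are fair, and all are independent. Given $\zeta$, the point $x$ has a pure density $\omega^y$. By the Poisson formula for the strip, applied in each variable, bounded holomorphic functions $G$ on $A_{2\delta}^\Lambda$ satisfy
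\begin{equation}\label{poisson}
\E[G(\zeta)\mid x]=G(x),\qquad \E[G(x_p,\zeta_{\ne p})\mid x]=G(x).
\end{equation}
We call this construction \emph{observing} $\omega$. It turns a function of $x$ into a coefficient of the piece $\omega^y$.

To lift densities from the torus we multiply them by $\omega_0=\prod_p\chi_0(x_p)$, where $\chi_0(t)=\frac12(\tanh(t+1)-\tanh t)$. The integer translates of $\chi_0$ sum to $1$. Pure densities, and densities $\omega_0\prod_p\rho_p$ with $\rho_p\in\K$, satisfy $\nn{\nabla\log(\cdot)}_\vr\le C$ on a fixed thin strip. By Proposition \ref{p1} there is $n_1$, with $\lambda^{n_1}\ge8$, such that their images under $S_\Lambda^n$ are regular for all $n\ge n_1$.

\begin{proposition}\label{p2}
Let $\omega$ be pure, with data $U,y$, and let $c=C_0\delta^2Q(\nabla U)$, so that $\|c\|\le\frac12$. Let $\pi$ be a positive $C^1$ probability density with finite first moments. Then for Lipschitz $\phi$,
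\[
|\pi(\phi)-\omega(\phi)|\le\sum_{p,q}\Lip_p(\phi)\,\bigl((1-c)^{-1}\bigr)_{pq}\Delta_q,
\]
where $\Delta_q=C_0\delta\int(\delta+|x_q-y_q|)\,|\partial_q\log(\pi/\omega)|\,d\pi$.
\end{proposition}

\begin{proposition}\label{p3}
For every pure $\omega$ there is a product density $\pi$ whose factors, taken mod $1$, lie in $\K(a_1,\delta/2)$ with $a_1=b+\pi/2\delta$, and such that
\[
|\omega(\phi)-\pi(\phi)|\le C\sqrt\gamma\sum_p\Lip_p\phi .
\]
Moreover $\omega(|\phi-\omega(\phi)|)\le C\sqrt\gamma\sum_p\Lip_p\phi+C\bigl(\sum_p(\Lip_p\phi)^2\bigr)^{1/2}$.
\end{proposition}

\section{The Mean-Field Operator}\label{smf}

The boundary of $\Lambda$ enters through
\[
e_n^\Lambda(p)=\sum_{t<n}\sum_{q}(W^t)_{pq}\sum_{i\notin\Lambda}W_{qi}.
\]
By dominated convergence, $e_n^\Lambda(p)\to0$ as $\Lambda\uparrow I$, for fixed $n$ and $p$.

\begin{proposition}\label{p4}
Let $\Lambda$ be finite or equal to $I$, and let $x$ have law $\bigotimes_{q\in\Lambda}\rho_q$. Put $\rho_q=1$ outside $\Lambda$. For $p\in\Lambda$, the $W_1$-distance between the law of $(S_\Lambda^nx)_p$ on $\T$ and $(\Psi^n\rho)_p$ is at most $C_n\sqrt\gamma+e_n^\Lambda(p)$.
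\end{proposition}

Condition {\bf III} only bounds a diameter, in a weak norm and for a finite time. It implies a Lipschitz bound in an analytic norm for all times.

\begin{proposition}\label{p5}
Given $K$ and $\eta<\eta_1<1$ there is $N$ such that {\bf I}--{\bf III} imply the following. For all $a$ and $\vr\le r$ there are $n_0$ and $C$, depending also on $a$ and $\vr$, such that
\[
\|\Psi^n\rho-\Psi^n\rho'\|_r\le C\eta_1^n\|\rho-\rho'\|_\vr\qquad(n\ge n_0,\ \ \rho,\rho'\in\K(a,\vr)^I).
\]
For $\K(a,\vr)=\K$ we may take $n_0=0$.
\end{proposition}

\section{Transport of Vector Fields}\label{sstep}

The dynamics stretches vector fields exponentially. On periodic test functions, however, a constant flux around a circle has no effect. The next proposition removes it.

\begin{proposition}\label{p6}
Let $\omega$ be regular, $Q=Q(\nabla\log\omega)$ and $p\in\Lambda$. Let $X$ be a bounded holomorphic function on $A_{2\delta}^\Lambda$. There are holomorphic functions $Z$ and $\bar\psi$ on $A_{2\delta}^\Lambda$, both $1$-periodic in $x_p$, with the following properties. The function $\bar\psi$ does not depend on $X$, and $|\bar\psi|\ge1/C$. The function $Z$ is linear in $X$, has mean zero in $x_p$, and
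\[
\|Z\|_{2\delta}\le C\|X\|_{2\delta},\qquad\|\partial_qZ\|_{2\delta}\le C\bigl(Q_{qp}\|X\|_{2\delta}+\|\partial_qX\|_{2\delta}\bigr)\quad(q\ne p).
\]
For $\phi\in C^1(\T^\Lambda)$,
\begin{equation}\label{gauge}
\omega(X\partial_p\phi)=\omega\bigl((Z/\bar\psi)\,\partial_p\phi\bigr)=\int d\omega(x)\int_0^1(Z\partial_p\phi)(t,x_{\neq p})\,dt .
\end{equation}
\end{proposition}

Let $\mathcal V$ be the space of bounded $1$-periodic holomorphic functions on $A_{\delta/2}$ that are real on $\R$, with the sup-norm $\|\cdot\|$. For $V\in\mathcal V^\Lambda$ write $V\cdot\nabla\phi=\sum_pV_p(x_p)\partial_p\phi$. Fix rates $\eta<\eta_1<\eta_2<\teta$, and assume {\bf III} with the $N$ of Proposition \ref{p5}.

\begin{proposition}\label{p7}
There are $C$ and $n_2\geq n_1$ such that for every $n\ge n_2$ and every pure $\omega$ there are a random pure density $\omega'$ and a random linear map $V\mapsto V'$ of $\mathcal V^\Lambda$ with these properties:
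\begin{enumerate}
\item $\omega\bigl(V\cdot\nabla(\phi\circ S_\Lambda^n)\bigr)=\E\,\omega'(V'\cdot\nabla\phi)$ for $\phi\in C^1(\T^\Lambda)$.
\item $\|V_p'\|\le C\sum_q(W^n)_{pq}\|V_q\|$.
\item If $\max_q\|V_q\|\le1$ and $e_n^\Lambda(p)\le\sqrt\gamma$, then $\E(\|V_p'\|-C\eta_1^n)_+$ tends to $0$ as $\gamma\to0$. For fixed $n$ this is uniform in $S,\Lambda,p,\omega$ and $V$.
\end{enumerate}
\end{proposition}

\section{Operators for the Infinite-Dimensional System}\label{sinf}

Choose an integer $m\ge2$ with $w(\eta_1/\eta_2)^{m-1}\le\eta_2$. Call a random pair $(\omega,V)$ \emph{admissible} if $\omega$ is pure, $V\in\mathcal V^\Lambda$ and $\max_p\E\|V_p\|^m\le1$. Define a seminorm on $C^1(\T^\Lambda)$ by
\[
|\phi|_\Lambda=\sup\bigl\{\E\,\omega(V\cdot\nabla\phi):(\omega,V)\text{ admissible}\bigr\}\le|\phi|_1 .
\]
For $\phi\in\mathcal O$, let $\phi_\Lambda$ be obtained by setting $x_q=0$ outside $\Lambda$. Along a fixed exhaustion of $I$ by finite sets put
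\[
|\phi|_*=\limsup_\Lambda|\phi_\Lambda|_\Lambda\le|\phi|_1 .
\]
The partial derivatives of $\phi$ and of $S_p$ are uniformly continuous on $M$. So, by dominated convergence, both $\phi_\Lambda\circ S_\Lambda^n$ and $(\phi\circ S^n)_\Lambda$ tend to $\phi\circ S^n$, uniformly and in $|\cdot|_1$. We use this whenever we let $\Lambda\uparrow I$.

\medskip\noindent{\bf Definition} $\B$ is the Banach space of linear functionals $\ell$ on $\mathcal O$ for which there is a constant $\|\ell\|_\B$, taken minimal, with
$|\ell(\phi)|\le\|\ell\|_\B\,(|\mu(\phi)|+|\phi|_*)$ for all $\phi$.

\medskip
The space depends on $\gamma$ and the other constants, but not on $S$.

\begin{proposition}\label{p8}
\begin{enumerate}
\item $|\omega(\phi)-\mu(\phi)|\le|\phi|_\Lambda$ for pure $\omega$ and $\phi\in C^1(\T^\Lambda)$.
\item There are $N_0$ and $\gamma>0$ such that {\bf I}--{\bf III} imply
$|\phi\circ S^n|_*\le\teta^{\,n}|\phi|_*$ for all $n\ge N_0$ and $\phi\in\mathcal O$.
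\end{enumerate}
\end{proposition}

\section{Decay of Correlations}

One inequality gives both the invariant measure and the decay of its correlations.

\begin{proposition}\label{p9}
Let $\sigma=\bigotimes_p\rho_p$ with $\rho\in\K^I$, let $f$ be as in Theorem \ref{t2}, and let $\phi\in\mathcal O$. For $j\ge n_1$,
\[
\bigl|\sigma\bigl((f\phi)\circ S^j\bigr)-\sigma(f\circ S^j)\,\mu(\phi)\bigr|\le\|f\|_r\,|\phi|_* .
\]
\end{proposition}

\section{Proofs}

We often use the Efron--Stein inequality \cite[Theorem 3.1]{BLM}: for independent coordinates, the variance of $G(x)$ is at most $\frac12\sum_q\E|G(x)-G(x^{(q)})|^2$, where $x^{(q)}$ is $x$ with $x_q$ resampled.

\medskip
\pf{Proposition \ref{p1}}
Let $W^\circ$ be the off-diagonal part of $W$ on $\Lambda$. By {\bf I} and the Neumann series, $G=(DS_\Lambda)^{-1}$ is bounded entrywise by
\[
\Gamma=\sum_{k\ge0}(\lambda+w_0)^{-k-1}(W^\circ)^k .
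\]
We have $\|\Gamma\|\le1/\lambda$. Also $\off(\Gamma)\le\gamma$, since the entries of $(W^\circ)^k$ are at most $\gamma w_0^{k-1}$. By (\ref{off}), $|\Gamma^t|_\gamma\le Ct\lambda^{-t}$ for $t\geq1$.

By Hadamard's theorem $S_\Lambda$ is a diffeomorphism of $\R^\Lambda$. To define $\Phi(x+iv)$, solve $\dot z=G(z)\,iv$ for unit time, starting at $\Phi(x)$. The solution satisfies $\max|\Im z_p|\le\max|v_p|/\lambda$. This gives a continuous, hence holomorphic, inverse branch.

Write $\mathbf d(x,x')$ for the vector with entries $\min(1,|x_p-x_p'|)$. We claim that
\begin{equation}\label{B}
\mathbf d(\Phi^tx,\Phi^tx')\le B\,\mathbf d(x,x'),\qquad B=1+C\sum_{k\ge1}\Gamma^k .
\end{equation}
Note that $|B|_\gamma\le C$. We may assume that $x,x'$ differ only at $p$. If $|x_p-x_p'|\le1$, the bound on $D\Phi$ suffices. Otherwise only the components $q\neq p$ need an estimate. Let $v^t$ be the vector of the numbers $|\Phi^t_qx-\Phi_q^tx'|$, with its $p$-th entry replaced by $0$. Since $\Phi(z+k_pe_p)=\Phi(z)+e_p$ and $k_p\le w$, we may reduce the $p$-th difference to modulus at most $C$ before applying $\Phi$. Hence $v^{t+1}\le\Gamma(v^t+Ce_p)$, and (\ref{B}) follows.

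For a family $s$, put $z_k=\Phi^kx$ and
\[
s^{(t)}(x)=G(z_1)^T\cdots G(z_t)^Ts(z_t).
\]
Then $\|s^{(t)}\|_r\le\lambda^{-t}\|s\|_\vr$ when $\lambda^t\vr\ge r$. From $\partial_iG=-G(\partial_iDS_\Lambda)G$ we get $|\partial_i(G^Tv)_p|\le(\Gamma^TH)_{pi}$ for constant vectors $v$ with $\max|v_q|\le1$. As $G$ is periodic, this also bounds $Q(G^Tv)$, up to a factor $C$. Changing the factors of $s^{(t)}$ one at a time and using (\ref{B}) gives
\[
Q(s^{(t)})\le(\Gamma^T)^tQ(s)B+C\|s\|_\vr\sum_{k=1}^t\lambda^{k-t}(\Gamma^T)^kHB .
\]
Therefore
\begin{equation}\label{pull}
\nn{s^{(t)}}_r\le Ct^2\lambda^{-t}\nn s_\vr .
\end{equation}

Let $u=-\nabla\log\det DS_\Lambda$. Then $|u_p|=|\operatorname{tr}(G\,\partial_pDS_\Lambda)|\le\sum_iH_{ip}\le w$, and
\[
\partial_qu_p=-\operatorname{tr}(G\,\partial_p\partial_qDS_\Lambda)+\operatorname{tr}(G\,\partial_pDS_\Lambda\,G\,\partial_qDS_\Lambda).
\]
By (\ref{cauchy}) and $|G_{ij}|\le1$, on $A_r^\Lambda$ the first trace is at most $H_{pq}/r$ and the second at most $(H\Gamma W)_{qp}/r$. As $u$ is periodic, $\nn u_r\le C$. Finally, with $s=\nabla\log\omega$,
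\[
\nabla\log(S_\Lambda^n)_*\omega=s^{(n)}+\sum_{t=1}^nu^{(t)},
\]
and (\ref{pull}) completes the proof. \qed

\pf{Proposition \ref{p2}}
In this proof $C$ is absolute. We begin in one dimension. Let $g$ be a probability density proportional to $\kappa(t-y)e^{v(t)}$, with $|v'|\le b\le1/20\delta$. If $t$ lies between $y$ and $t'$, then $g(t')\le2g(t)e^{-\pi|t'-t|/4\delta}$. Also $g(y)\le C/\delta$. So the first two moments of $|t-y|$ are at most $C\delta$ and $C\delta^2$.

For a $1$-Lipschitz $\chi$ put
\[
\Theta(t)=\frac1{g(t)}\int_{-\infty}^t(\chi-g(\chi))\,g=-\frac1{g(t)}\int_t^\infty(\chi-g(\chi))\,g .
\]
The tail bound gives $|\Theta(t)|\le C\delta(\delta+|t-y|)$. If $\pi$ is a positive $C^1$ density with finite first moment, integration by parts gives $\pi(\chi)-g(\chi)=-\int\Theta\,(\log\pi/g)'\,d\pi$. Hence
\begin{equation}\label{oned}
W_1(\pi,g)\le C_0\delta\int(\delta+|t-y|)\,|(\log\pi/g)'|\,d\pi .
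\end{equation}
Enlarging $C_0$, we get for two densities $g,\tilde g$ of the above form with the same $y$ that
\begin{equation}\label{oned2}
W_1(g,\tilde g)\le C_0\delta^2\sup|v'-\tilde v'| .
\end{equation}

Let $E_p$ be the conditional expectation under $\omega$ given $x_{\ne p}$. Then $\Lip_p(E_p\phi)=0$, and by (\ref{oned2}), $\Lip_q(E_p\phi)\le\Lip_q\phi+c_{pq}\Lip_p\phi$. By (\ref{oned}), $|\pi(E_p\phi)-\pi(\phi)|\le\Delta_p\Lip_p\phi$.

Put $P=|\Lambda|^{-1}\sum_pE_p$, and let $l$ be the row vector $(\Lip_p\phi)$. The Lipschitz constants of $P^k\phi$ are at most $l\,(1-(1-c)/|\Lambda|)^k$, which tends to $0$. Since $\omega(P^k\phi)=\omega(\phi)$, it follows that $\pi(P^k\phi)\to\omega(\phi)$. Summing the bounds for $|\pi(P^{k+1}\phi)-\pi(P^k\phi)|$ gives $l\,(1-c)^{-1}\Delta$. \qed

\pf{Proposition \ref{p3}}
Let $s=\nabla U$. Consider families $\bar s=(\bar s_p)$ of holomorphic functions on $A_r$, real on $\R$ and bounded by $b$. To such a family associate $\pi=\bigotimes\pi_p$, with $\pi_p$ proportional to $\kappa(t-y_p)\exp\int_0^t\bar s_p$. Then associate to $\pi$ the new family $\int s_p(t,x_{\ne p})\,d\pi(x)$. By (\ref{oned2}) this map has Lipschitz constant at most $C_0b\delta^2\le\frac12$ in the sup-norm. Take its fixed point.

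On $A_{\delta/2}$ we have $|\pi_p'/\pi_p|\le a_1$, so $\pi_p$ mod $1$ lies in $\K(a_1,\delta/2)$. The function $\partial_q\log(\pi/\omega)=\bar s_q(x_q)-s_q(x)$ has $\pi$-mean zero given $x_q$. By Efron--Stein its conditional variance is at most $C\sum_{p\ne q}Q(s)_{qp}^2\le Cb^2\gamma$. So $\Delta_q\le C\sqrt\gamma$, and Proposition \ref{p2} gives the first estimate. For the second, apply the first to $\phi$ and to $|\phi-\pi(\phi)|$, and use Efron--Stein for $\pi$. \qed

\pf{Proposition \ref{p4}}
Extend $x$ to $I$ by independent uniform coordinates. Put $\bar x(0)=x$ and $\bar x_q(t+1)=F_{q,\Psi^t\rho}(\bar x_q(t))$. The coordinates of $\bar x(t)$ are independent, with laws $(\Psi^t\rho)_q$. By Efron--Stein,
\[
\E|S_p(\bar x(t))-\bar x_p(t+1)|\le\Bigl(\sum_{q\ne p}W_{pq}^2\Bigr)^{1/2}\le\sqrt{w\gamma}.
\]
So the errors $d_p(t)=\E|(S_\Lambda^tx)_p-\bar x_p(t)|$, $p\in\Lambda$, satisfy
\[
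d_p(t+1)\le\sum_{q\in\Lambda}W_{pq}d_q(t)+\sum_{q\notin\Lambda}W_{pq}+\sqrt{w\gamma}.
\]
Now iterate. \qed

\pf{Proposition \ref{p5}}
\emph{1. The sets $\K(a,\vr)$.} A density in $\K(a,\vr)$ lies between $e^{-a}$ and $e^a$ on $\R$ and is bounded on $A_\vr$. We need the following margin property:
\begin{equation}\label{margin}
\rho\in\K(a',\vr),\quad a'<a,\quad \|u\|_\vr\le c_*\quad\Longrightarrow\quad\rho+u\in\K(a,\vr).
\end{equation}
Here $u$ is periodic, real on $\R$ and of mean zero, and $c_*>0$ depends on $a,a',\vr$. Indeed, by the Schwarz lemma $(\rho+u)(x+z)$ differs from $(1+u(x)/\rho(x))\,\rho(x+z)$ by at most a constant times $\|u\|_\vr|z|$. This is absorbed by $e^{a|z|}-e^{a'|z|}$.

Each $F=F_{p,\rho}$ lies in the convex set of lifts of degree $k_p$ with $\Re F'\ge\lambda$ and $|F'|,|F''|\le w$ on $A_{2r}$. As in Proposition \ref{p1}, $F^{-1}$ extends to $A_{2\lambda r}$. Its derivative is at most $1/\lambda$, and $|(\log (F^{-1})')'|\le w$. From
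\[
F_*\rho(z)=\sum_{i=0}^{k_p-1}\rho(F^{-1}(z+i))\,(F^{-1})'(z+i)
\]
we obtain
\begin{equation}\label{cone}
F_*\K(a,\vr)\subset\K\bigl(a/\lambda+w,\ \min(\lambda\vr,r)\bigr).
\end{equation}
Note that $a_0/\lambda+w<a_0$.

\emph{2. One step.} Let $\vr\le r$ and $\lambda'=\sqrt\lambda$. Let $u$ be periodic with $\|u\|_{2r}$ small, depending on $\vr$. The contraction $x\mapsto F^{-1}(z-u(x))$ defines an inverse $(F+u)^{-1}:A_{\lambda'\vr}\to A_\vr$. It has bounded derivative and is holomorphic in $u$. By Cauchy's estimates, $(F,\rho)\mapsto F_*\rho$ has bounded first and second derivatives on bounded sets, from the norms $\|\cdot\|_{2r}$, $\|\cdot\|_\vr$ to $\|\cdot\|_{\lambda'\vr}$.

Let $\rho,\rho'\in\K(a,\vr)^I$ and $\rho^\tau=(1-\tau)\rho+\tau\rho'$. Let $v_q$ be the primitive of $\rho_q'-\rho_q$ vanishing at $0$, divided by $\rho_q^\tau$. Integrating by parts, the first two $\tau$-derivatives of $F_{p,\rho^\tau}(z)$ are the $\rho^\tau$-averages of
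\[
-\sum_{q\ne p}v_q\,\partial_qS_p\qquad\text{and}\qquad\sum_{q\ne q';\ q,q'\ne p}v_qv_{q'}\,\partial_q\partial_{q'}S_p .
\]
By {\bf II} and (\ref{cauchy}) they are at most $C\|\rho-\rho'\|_\vr$ and $C\|\rho-\rho'\|_\vr^2$. (For infinite $I$, first freeze all but finitely many variables. The resulting bounds on differences pass to the limit.) Hence
\begin{align}
\|\Psi\rho-\Psi\rho'\|_{\lambda'\vr}&\le C\|\rho-\rho'\|_\vr,\label{one1}\\
\|\Psi\rho^\tau-(1-\tau)\Psi\rho-\tau\Psi\rho'\|_\vr&\le C\tau\|\rho-\rho'\|_\vr^2 .\label{one2}
\end{align}
By (\ref{cone}) and (\ref{one1}), finitely many steps reduce the proposition to the case of $\K$.

\emph{3. The diameter.} Let $d_n$ be the $\|\cdot\|_r$-diameter of $\Psi^n\K^I$. Use (\ref{one1}) with $\vr=r/\lambda'$, and split the Fourier series of a difference of two densities. The high modes are small compared with $d_n$, and the finitely many low modes are bounded by $CD_n$. This gives $d_{n+1}\le\frac\eta2d_n+CD_n$. So $d_n\le C\eta^n$ for $n\le N$, with $C$ independent of $N$.

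\emph{4. The Lipschitz constant.} Let $\alpha_n$ be the Lipschitz constant of $\Psi^n$ on $\K^I$ in $\|\cdot\|_r$. Apply (\ref{one2}) to the pair $\Psi^j\rho,\Psi^j\rho'$ for each $j<n$, and transport the error by $\Psi^{n-1-j}$. This shows that (\ref{one2}) holds for $\Psi^n$ with the constant
\[
\beta_n=C\sum_{j<n}\alpha_{n-1-j}\alpha_j^2 .
\]
Let $\rho,\rho'\in\Psi\K^I$ and $0<\theta\le c_*$. If $\|\rho-\rho'\|_r<\theta$, then by (\ref{margin}) the segment from $\rho$ through $\rho'$ can be prolonged to length $\theta$ within $\K^I$. It follows that
\[
\|\Psi^n\rho-\Psi^n\rho'\|_r\le(d_n/\theta+\beta_n\theta)\,\|\rho-\rho'\|_r .
\]
If $\|\rho-\rho'\|_r\ge\theta$ this is trivial. Thus
\begin{equation}\label{LK}
\alpha_{n+1}\le C(d_n/\theta+\beta_n\theta).
\end{equation}

Take the supremum of $\alpha_n$ over all systems satisfying {\bf I}--{\bf III} with $\gamma=1$, and let $\bar\alpha_n$ be its decreasing limit as $N\to\infty$. This sequence is finite and submultiplicative. It satisfies (\ref{LK}) with $C\eta^n$ in place of $d_n$. Let $\alpha=\lim\bar\alpha_n^{1/n}$ and suppose $\alpha>\eta$. For $\alpha'>\alpha$ put $\xi=\alpha'\max(1,\alpha')$. Then $\beta_n=O(n\xi^n)$, and the choice $\theta=c_*(\eta/\xi)^{n/2}$ gives $\alpha^2\le\eta\xi$. Letting $\alpha'\downarrow\alpha$ we get $\alpha\le\eta\max(1,\alpha)$, which is impossible.

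So $\bar\alpha_{n_*}<\eta_1^{n_*}$ for some $n_*$. For large $N$, all the systems then have $\alpha_{n_*}\le\eta_1^{n_*}$, and hence $\alpha_n\le C\eta_1^n$ for all $n$. \qed

\pf{Proposition \ref{p6}}
For $x\in A_{2\delta}^\Lambda$ and real $t$, put $u(x,t)=\omega(x+te_p)/\omega(x)$. With $s=\nabla\log\omega$,
\[
|\partial_q\log u(x,t)|=|s_q(x+te_p)-s_q(x)|\le Q_{qp}
\]
for all $q$, uniformly in $t$. Hence $|\log u(x,t)-\log u(\Re x,t)|\le2\delta b\le\frac1{10}$.

Since $\omega$ is integrable and $\log\omega$ is Lipschitz, $u(\Re x,\cdot)$ is dominated, locally uniformly in $x$, by an integrable function. So
\[
\psi(x)=\Bigl(\int_\R u(x,t)\,dt\Bigr)^{-1}
\]
is holomorphic, and
\[
|\psi(x)/\psi(\Re x)-1|\le\tfrac15,\qquad|\partial_q\psi(x)|\le CQ_{qp}\,\psi(\Re x)\quad(q\ne p).
\]
For real $x$, $\psi$ is the conditional density of $x_p$ given the other coordinates. Put
\[
\bar\psi(x)=\sum_{k\in\Z}\psi(x+ke_p),\qquad Z(x)=\sum_{k\in\Z}(X\psi)(x+ke_p)-\int_\R(X\psi)(x+te_p)\,dt .
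\]
For real $x$, $\bar\psi$ is a probability density in $x_p\in\T$ whose logarithm is $b$-Lipschitz. So it lies in $[e^{-b},e^b]$. For complex $x$ we have $|\bar\psi(x)/\bar\psi(\Re x)-1|\le\frac15$. The stated bounds follow.

The integral in the definition of $Z$ does not depend on $x_p$, and it is the mean of the sum. To get (\ref{gauge}), condition on $x_{\ne p}$, fold the line onto $[0,1]$, and use $\int_0^1\partial_p\phi\,dx_p=0$. \qed

\pf{Proposition \ref{p7}}
\emph{1. Construction.} For $n\ge n_1$ the density $\omega_n=(S_\Lambda^n)_*\omega$ is regular. The field $X=(DS_\Lambda^n\,V)\circ\Phi^n$ is holomorphic on $A_{2\delta}^\Lambda$, and
\[
\omega\bigl(V\cdot\nabla(\phi\circ S_\Lambda^n)\bigr)=\sum_p\omega_n(X_p\partial_p\phi),\qquad\|X_p\|_{2\delta}\le\sum_q(W^n)_{pq}\|V_q\| .
\]
Apply Proposition \ref{p6} to $\omega_n$ and $X_p$, and let $Y_p=Z/\bar\psi$. Observe $\omega_n$, and put
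\[
\omega'=\omega_n^y,\qquad V_p'(z)=\tfrac12\Bigl(Y_p(z,\zeta_{\ne p})+\overline{Y_p(\bar z,\zeta_{\ne p})}\Bigr).
\]
Then (1.) follows from (\ref{gauge}) and (\ref{poisson}), and (2.) from the bounds on $Z$ and $\bar\psi$.

\emph{2. Concentration.} Now let $\max\|V_q\|\le1$ and fix $p$. Let $X^t=(DS_\Lambda^tV)\circ\Phi^t$ on the polystrip of width $2\delta\lambda^{t-n}$, and let $L^t_{iq}=\sup|\partial_qX^t_i|$. Since $\lambda^n\ge8$, the matrix $L^0$ is diagonal with entries at most $4/\delta$. The chain rule and (\ref{cauchy}) give
\[
L^{t+1}\le(r^{-1}w^tW+WL^t)\,\Gamma .
\]
So $|L^n|_\gamma\le C_n$. By Proposition \ref{p6}, the numbers $l_q=\|\partial_qZ\|_{2\delta}$, $q\ne p$, satisfy $l_q\le C_n\gamma$ and $\sum_ql_q\le C_n$.

Let $Z_k(x_{\ne p})$ be the $k$-th Fourier coefficient of $Z$ in $x_p$. Then $Z_0=0$. The Lipschitz constants of $Z_k\circ S_\Lambda^n$ are bounded by the entries of $lW^n$, where $l_p=0$. These entries are again at most $C_n\gamma$, with sum at most $C_n$. By Proposition \ref{p3},
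\[
\omega_n(|Z_k-\omega_n(Z_k)|)\le C_n\sqrt\gamma .
\]
By (\ref{poisson}) and Efron--Stein given $x$, $\E|Z_k(\zeta)-Z_k(x)|^2\le C\sum_ql_q^2\le C_n\gamma$. Therefore
\begin{equation}\label{conc}
\E|Z_k(\zeta)-\omega_n(Z_k)|\le C_n\sqrt\gamma .
\end{equation}

\emph{3. The mean.} Let $k\ne0$ and $\chi(t)=e^{-2\pi ikt}$. For $0\le\theta\le1$ put
\[
\mathcal A(\theta)=\int\chi\bigl((S_\Lambda^n(x+\theta V(x)))_p\bigr)\,d\omega(x).
\]
By (\ref{gauge}), $\mathcal A'(0)=-2\pi ik\,\omega_n(Z_k)$. By (\ref{cauchy}), $|\mathcal A''|\le C_nk^2$.

Replace $\omega$ by the product density of Proposition \ref{p3}, whose factors mod $1$ we call $\rho_q$. This changes $\mathcal A(\theta)$ by at most $C_n|k|\sqrt\gamma$. Now $x+\theta V(x)$ has independent coordinates, with laws $\rho_q^\theta=(\mathrm{id}+\theta V_q)_*\rho_q$. By Proposition \ref{p4},
\[
|\mathcal A(\theta)-(\Psi^n\rho^\theta)_p(\chi)|\le C_n|k|\sqrt\gamma .
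\]
For small $\theta$, the map $\mathrm{id}+\theta V_q$ has a holomorphic inverse on $A_{\delta/3}$ that is within $\theta$ of the identity. So $\|\rho^\theta-\rho\|_{\delta/4}\le C\theta$. By (\ref{margin}), $\rho^\theta\in\K(2a_1,\delta/4)^I$. Let $n_2$ be the larger of $n_1$ and the $n_0$ that Proposition \ref{p5} gives for this set. For $n\ge n_2$,
\[
|(\Psi^n\rho^\theta-\Psi^n\rho)_p(\chi)|\le C\eta_1^n\,\theta\,e^{-2\pi r|k|}.
\]
Taking $\theta=\gamma^{1/4}$ and comparing $\mathcal A'(0)$ with the difference quotient, we get
\begin{equation}\label{mean}
|\omega_n(Z_k)|\le C\eta_1^ne^{-2\pi r|k|}+C_n|k|\gamma^{1/4}.
\end{equation}

\emph{4. Summation.} We have $\|V_p'\|\le C\sum_k|Z_k(\zeta)|e^{\pi\delta|k|}$, and always $|Z_k|\le C_ne^{-4\pi\delta|k|}$. Use (\ref{conc}) and (\ref{mean}) for $|k|\le k_0$, and the crude bound for $|k|>k_0$. Since $r\ge2\delta$, the first terms in (\ref{mean}) contribute at most $C\eta_1^n$, with $C$ independent of $n$ and $k_0$. The rest has arbitrarily small expectation if first $k_0$ is large and then $\gamma$ is small. \qed

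\pf{Proposition \ref{p8}}
(1.) Let $\xi\in[0,1]^\Lambda$ and $\theta\in[0,1]$ be uniform and independent. For every $x$, the point $x+\xi$ is uniform on the torus. So
\[
\mu(\phi)-\omega(\phi)=\E\int\xi\cdot\nabla\phi(x+\theta\xi)\,d\omega(x).
\]
A translate of a pure density is pure. Hence the translate of $\omega$ by $\theta\xi$ and the constant field $\xi$ form an admissible pair.

(2.) Fix $n\ge n_2$. Call $p$ \emph{interior} if $e_n^\Lambda(p)\le\sqrt\gamma$. By (2.) and (3.) of Proposition \ref{p7}, for sufficiently small $\gamma$ and interior $p$,
\begin{equation}\label{mom}
(\E\|V_p'\|^m)^{1/m}\le2C\eta_1^n\max_q\|V_q\| .
\end{equation}
We must replace the maximum by an average with non-random weights. The matrix $P=W^n/w^n$ has row sums at most $1$. For fixed $V$ put
\[
v_p=\Bigl(\sum_qP_{pq}\|V_q\|^m\Bigr)^{1/m},\qquad T=(\eta_2/\eta_1)^n .
\]
Split $V$ into the components with $\|V_q\|\le Tv_p$ and the others. To the first part apply (\ref{mom}). By (2.) of Proposition \ref{p7} and the choice of $m$, the second part contributes at most
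\[
Cw^n\sum_{q:\,\|V_q\|>Tv_p}P_{pq}\|V_q\|\le Cw^nT^{1-m}v_p\le C\eta_2^nv_p .
\]
Thus $(\E\|V_p'\|^m)^{1/m}\le3C\eta_2^nv_p$. Choose $N_0\ge n_2$ with $3C\eta_2^n\le\teta^{\,n}$ for $n\ge N_0$. Then choose $\gamma$ so that (\ref{mom}) holds for $N_0\le n<2N_0$.

Now let $(\omega,V)$ be admissible, and apply the construction of Proposition \ref{p7}, which is measurable in $(\omega,V)$. Since $\E v_p^m\le1$, we get $\E\|V_p'\|^m\le\teta^{\,nm}$ at interior sites. At all sites $\E\|V_p'\|\le Cw^n$. Therefore
\[
|\phi_\Lambda\circ S_\Lambda^n|_\Lambda\le\teta^{\,n}|\phi_\Lambda|_\Lambda+Cw^n\sum_{p\text{ not interior}}\|\partial_p\phi\|_\infty .
\]
Every site is interior for large $\Lambda$, so the last sum tends to $0$. This proves the claim for $N_0\le n<2N_0$. Every larger $n$ is a sum of such integers. \qed

\pf{Proposition \ref{p9}}
Let $\Lambda\supset\Lambda_1$. The density $\omega=(S_\Lambda^j)_*(\omega_0\prod_p\rho_p)$ is regular. Observe it. By (\ref{poisson}),
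\[
\omega\bigl(f\,(\phi_\Lambda-\mu(\phi_\Lambda))\bigr)=\E\bigl[f(\zeta)\,(\omega^y(\phi_\Lambda)-\mu(\phi_\Lambda))\bigr].
\]
By (1.) of Proposition \ref{p8} this has modulus at most $\|f\|_r|\phi_\Lambda|_\Lambda$. Let $\Lambda\uparrow I$. \qed

\pf{Theorem \ref{t1}}
Take $N$ from Proposition \ref{p5}, and $N_0,\gamma$ from Proposition \ref{p8}.

(2.) and (3.) Apply Proposition \ref{p9} with $f=1$ to $\phi\circ S^n$. For $j\ge n_1$ and $n\ge N_0$,
\begin{equation}\label{cau}
|\sigma(\phi\circ S^{n+j})-\mu(\phi\circ S^n)|\le\teta^{\,n}|\phi|_* .
\end{equation}
Taking $\sigma=\mu$ shows that $\mu(\phi\circ S^n)$ is a Cauchy sequence. Its limit defines an invariant probability measure $\nu$, and (\ref{cau}) gives (3.). Letting $j\to\infty$ in Proposition \ref{p9} gives
\begin{equation}\label{numu}
|\nu(\phi)-\mu(\phi)|\le|\phi|_* ,
\end{equation}
so $\nu\in\B$. For $\ell\in\B$, (\ref{numu}) and the invariance of $\nu$ yield
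\[
|\ell(\phi\circ S^n-\nu(\phi))|\le2\|\ell\|_\B\,|\phi\circ S^n|_*\le2\teta^{\,n}\|\ell\|_\B\,|\phi|_* .
\]
This is (2.).

(1.) Clearly $\mu\in\B$. A pure density satisfies $|\omega(x+iv)|\le e^{a_1\sum|v_p|}\omega(x)$ on $A_{\delta/2}^\Lambda$. Let $\phi=e^{2\pi ik\cdot x}$, where $k\neq0$ has $j$ non-zero entries and $|k|=\sum|k_p|$. In $\omega(V\cdot\nabla\phi)$, shift the contours of these $j$ variables by $\pm i\delta/3$. This gives
\[
|\ell(\phi)|\le C^{j+1}|k|\,e^{-2\pi\delta|k|/3}\,\|\ell\|_\B .
\]
So the marginal $\ell_\Lambda$ is holomorphic on $A_{\delta/4}^\Lambda$ and bounded there by $C^{|\Lambda|+1}\|\ell\|_\B$. The marginals determine $\ell$, because trigonometric polynomials are dense in $\mathcal O$ for $\|\cdot\|_\infty+|\cdot|_1$.

(4.) For $j\ge n_1$ the measure $(S_\Lambda^j)_*\mu$ is the projection of a regular density, so it has variation at most $b$. Passing to the limit, $\var(\nu)\le b$.

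Now let $\var(\sigma)<\infty$. Mollify the marginal of $\sigma$ on $\T^\Lambda$ to a smooth positive density $g$. Then $\int|\partial_qg|\le\var(\sigma)$. For $t\ge n_1$,
\[
(S_\Lambda^t)_*(g\,\omega_0)=(g\circ\Phi^t)\,\omega,
\]
where $\omega=(S_\Lambda^t)_*\omega_0$ is regular. Let $x$ have this law, and add noise as in Section \ref{sfin} to obtain $y$. Given $y$, the density $\pi^y$ of $x$ is proportional to $(g\circ\Phi^t)\,\omega^y$. We have
\[
\E|\partial_q\log(g\circ\Phi^t)(x)|\le\sum_p(\Gamma^t)_{pq}\int|\partial_pg|\le\lambda^{-t}\var(\sigma),
\]
and $y-x$ is independent of $x$. Apply Proposition \ref{p2} to $\pi^y$ and $\omega^y$. The matrix $c$ does not depend on $y$, and $\E\Delta_q\le C\lambda^{-t}\var(\sigma)$. Use (1.) of Proposition \ref{p8}, remove the mollifier and let $\Lambda\uparrow I$. We get
\[
|\sigma(\phi\circ S^t)-\mu(\phi)|\le|\phi|_*+C\lambda^{-t}\var(\sigma)\,|\phi|_1 .
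\]
Replace $\phi$ by $\phi\circ S^n$, $n\ge N_0$, and use (\ref{numu}):
\[
|\sigma(\phi\circ S^{n+t})-\nu(\phi)|\le\bigl(2\teta^{\,n}+Cw^n\lambda^{-t}\var(\sigma)\bigr)|\phi|_1 .
\]
Taking $n$ to be a small fixed fraction of $n+t$ gives the estimate. Uniqueness follows. \qed

\pf{Theorem \ref{t2}}
(1.) Proposition \ref{p9} with $j\to\infty$, together with (\ref{numu}), gives $|\Cov_\nu(f,\phi)|\le2\|f\|_r|\phi|_*$. Replace $\phi$ by $\phi\circ S^n$. For $n<N_0$ use $|\phi\circ S^n|_*\le w^n|\phi|_1$.

(2.) Put $\xi=\dist(\Lambda_1,\Lambda_2)/R$. By (1.) we may assume $\xi>0$. We may also assume $w_1\ge2$, $\|f\|_r+|f|_1\le1$ and, after subtracting a constant, $\|\phi\|_\infty\le|\phi|_1\le1$. By (\ref{mix}), the covariance differs from $\Cov_\mu(f\circ S^t,\phi\circ S^{n+t})$ by at most $Cw_1^n\teta^{\,t}$.

In $f\circ S^t$ freeze the variables at distance at least $\xi R/2$ from $\Lambda_1$. Do the same for $\phi\circ S^{n+t}$ and $\Lambda_2$. Since $\sum_q(W^t)_{pq}e^{\dist(p,q)/R}\le w_1^t$, each function changes by at most $w_1^{n+t}e^{-\xi/2}$. The new functions are independent under $\mu$. So
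\[
|\Cov_\nu(f,\phi\circ S^n)|\le C\bigl(w_1^n\teta^{\,t}+w_1^{n+t}e^{-\xi/2}\bigr).
\]
Take $t=\lceil\xi/(8\log w_1)\rceil$. This proves the claim for $n\le c_0\xi$ with a small $c_0>0$. For $n>c_0\xi$ it follows from (1.).

(3.) Let $\phi$ be a real trigonometric polynomial with $\nu(\phi)=0$. By Proposition \ref{p9} and (\ref{numu}), $\mu(\phi\circ S^j\cdot\phi\circ S^{j+n})=O(\teta^{\,n})$, uniformly in $j\ge n_1$. So the time averages of length $n$ have second moment $O(1/n)$. They converge to $0$ almost surely along the squares, and hence along all integers, as $\phi$ is bounded. A countable dense set of such $\phi$ suffices. \qed

\pf{Theorem \ref{t3}}
The hypothesis and Proposition \ref{p4} with $\Lambda=I$ give $D_n\le2K\eta^n+C_n\sqrt\gamma$. Let $N$ be the time that Proposition \ref{p5} gives for $3K,\eta,\eta_1$. For small $\gamma$, condition {\bf III} holds up to time $N$ with constant $3K$. Proposition \ref{p5} gives the claim. \qed

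\pf{Theorem \ref{t4}}
Let $f(x)=h^{-1}(24x)$. Since $h'=1+\frac12\cos2\pi y$, we have $f'\ge16$ on $\R$. For small $r$, conditions {\bf I} and {\bf II} hold with $\lambda=\frac32$, $w_0=\frac{57}4$, a fixed $w$, and $\gamma\le C\max J$.

Put $m_q=\int\sin(2\pi jx)\,\rho_q(x)\,dx$. Then
\[
(\Psi\rho)_p=(f_*\rho_p)(\cdot-c_p),\qquad c_p=\frac\epsilon{2\pi}(J*m)_p .
\]
Here $f_*u=(v\circ h)\,h'$, where $v$ is the push-forward of $u$ under $x\mapsto24x$. In particular $f_*$ maps $1$, and every translate of $h'$, to $h'$.

If $u$ has mean zero, then $\|v'\|_{L^1}\le\frac1{24}\|u'\|_{L^1}$ and $\|v\|_\infty\le\frac12\|v'\|_{L^1}$. Since $h'\le\frac32$ and $\|h''\|_{L^1}=2$,
\[
\|(f_*u)'\|_{L^1}\le\tfrac52\|v'\|_{L^1}\le\tfrac5{48}\|u'\|_{L^1}.
\]
Hence, along an orbit of $\Psi$ in $\K^I$,
\[
\rho_p(n+1)=h'(\cdot-c_p(n))+O\bigl((\tfrac5{48})^n\bigr).
\]

For $j=2$ this gives $m(n)=O((\frac5{48})^n)$. So {\bf III} holds for all times with $\eta=\frac5{48}$.

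For $j=1$ it gives
\[
m_p(n+1)=\tfrac14\sin\bigl(\epsilon\,(J*m(n))_p\bigr)+O\bigl((\tfrac5{48})^n\bigr).
\]
If $|\epsilon|<4$, then {\bf III} holds for all times with any $\eta>\max(|\epsilon|/4,\frac5{48})$. In both cases the constants do not depend on $J$, and Theorem \ref{t1} applies.

Conversely, let $j=1$ and $\epsilon\neq0$. The constant families $\rho_p=h'(\cdot-c)$ enter $\K^I$ after finitely many steps. They evolve exactly by $m\mapsto\frac14\sin(\epsilon m)$. This map fixes $0$ with derivative $\epsilon/4$. It has no other zero in $[-\frac14,\frac14]$, because $|\epsilon|/4<\pi$. So a non-zero orbit is not $O(\eta^n)$ for any $\eta<\min(1,|\epsilon|/4)$, and neither is $D_n$. By Theorem \ref{t3} the sequence does not mix uniformly at any such rate. \qed

\end{document}
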